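# Homological projective duality and the Tate conjecture: arbitrary intersections, one dimension at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada proved that the Tate conjecture is invariant under homological projective duality. His theorem concerns smooth linear sections of the expected dimension over a finite field, treats cycles of all dimensions together, and assumes the conjecture for the ambient category. We prove invariance over any field for arbitrary intersections, including singular, excess and nonlinear ones. When the ambient hypothesis is dropped, we obtain an exact formula for the failure of the conjecture. If one of the two dual morphisms is small (for example, finite), these results hold separately in each dimension, and smooth dual intersections have the same Chow motive up to one explicit twist and ambient summands.

## 1. Introduction

### 1.1. Setting

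Let $k$ be any field, $k^s$ a separable closure, $G=\mathrm{Gal}(k^s/k)$, and $\ell$ a prime invertible in $k$. Chow groups, Grothendieck groups and motives have rational coefficients. A *smooth variety* is a smooth, equidimensional, quasi-projective $k$-scheme $W$, possibly disconnected or empty. We write $D(W)$ for its bounded derived category, with its dg enhancement.

For a projective $k$-scheme $R$, put
$$H_m(R)=H^m\big(R_{k^s},\mathbb Q_\ell(\lfloor m/2\rfloor)\big)^*,\qquad 
\mathrm{Def}_i(R)=\operatorname{coker}\big(CH_i(R)\otimes\mathbb Q_\ell\to H_{2i}(R)^G\big).$$
Let $\mathsf T_i(R)$ be the assertion $\mathrm{Def}_i(R)=0$, and let $\mathsf T(R)$ be this assertion for all $i$. For finitely generated $k$, this is Tate's conjecture when $R$ is smooth, and Jannsen's extension of it [Ja, Conj. 7.3] in general. Groups with a non-integral index are zero.

Let $V$ be a vector space of dimension $N\ge2$, and put $P=\mathbb P(V)$ and $P^\vee=\mathbb P(V^*)$. Let $f:X\to P$ be a morphism from a smooth projective variety with a Lefschetz decomposition
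$$D(X)=\langle\mathcal A_0,\mathcal A_1(1),\dots,\mathcal A_\mu(\mu)\rangle,\qquad \mathcal A_0\supset\dots\supset\mathcal A_\mu .$$
Let $\iota:\mathcal H=\mathcal H_X\hookrightarrow X\times P^\vee$ be the universal hyperplane section. It is a $\mathbb P^{N-2}$-bundle over $X$, and $\iota^*$ is fully faithful on $\mathcal A_j(j)\boxtimes D(P^\vee)$ for $j\ge1$.

Following [K1, Def. 6.1], a smooth projective variety $g:Y\to P^\vee$ is *HP dual* to $X$ if some $\mathcal E\in D(Y\times\mathcal H)$, supported on $Y\times_{P^\vee}\mathcal H$, defines a fully faithful functor $\Phi_{\mathcal E}$ with
$$D(\mathcal H)=\big\langle\Phi_{\mathcal E}D(Y),\ \iota^*(\mathcal A_1(1)\boxtimes D(P^\vee)),\ \dots,\ \iota^*(\mathcal A_\mu(\mu)\boxtimes D(P^\vee))\big\rangle. \tag{1}$$
For a subspace $L\subset V^*$, put $X_L=X\times_P\mathbb P(L^\perp)$ and $Y_L=Y\times_{P^\vee}\mathbb P(L)$.

**Example 1.1.** Let $B$ be smooth projective and $E\subset V\otimes\mathcal O_B$ a nonzero subbundle. Over any field, $\mathbb P_B(E^\perp)$ is HP dual to $\mathbb P_B(E)$. Indeed, (1) is Orlov's decomposition [O2, Prop. 2.10] for the tautological section of $E^*\boxtimes\mathcal O(1)$ on $B\times P^\vee$. In particular, $\mathbb P(L^\perp)$ is HP dual to $\mathbb P(L)$.

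### 1.2. Previous results

Tabuada [T1] proved that $\mathsf T(X_L)\Leftrightarrow\mathsf T(Y_L)$ under four hypotheses:

- $k$ is finite;
- $X_L$ and $Y_L$ are smooth;
- they have the expected dimensions;
- the noncommutative Tate conjecture holds for $\mathcal A_0$.

The last hypothesis implies $\mathsf T(X)$, by additivity and Thomason's theorem (see [T1]). In [T2] he treated the $p$-adic Tate, Beilinson and Parshin conjectures under the analogous hypotheses. See also the survey [T3], and Lin [Li] for the Hodge conjecture. These arguments use invariants of dg categories, which do not record the dimension of a cycle.

On the categorical side, Jiang–Leung–Xie [JLX] and Kuznetsov–Perry [KP] extended the duality to nonlinear intersections, and Perry [Pe] extended it to derived linear sections. The paper [JLX] also gives a Plücker formula for the Euler characteristics of smooth intersections.

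Comparisons that respect the dimension of cycles are known for particular dualities, by geometric arguments specific to each. Examples are due to Laterveer [L1, L2] for Grassmannians and Pfaffians, Jiang [Ji] for projectivizations, and Nagel [Na] for the cohomology of intersections of quadrics. In general, even the assertion that derived equivalent varieties have isomorphic Chow motives is an open conjecture of Orlov [O1].

### 1.3. New results

Call a projective morphism $w:W\to S$ from a smooth variety *small* if, for every $j\ge1$, the set $\{s:\dim w^{-1}(s)\ge j\}$ is empty or has dimension $<\dim W-2j$. We do not require $w$ to be surjective or birational. Closed embeddings, finite morphisms and small resolutions of subvarieties are small.

**Theorem A.** *Let $Y$ be HP dual to $X$ over any field, and assume $\mathsf T(X)$. For every nonzero subspace $L\subset V^*$,*
$$\mathsf T(X_L)\iff\mathsf T(Y_L).$$
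*If $f$ or $g$ is small, then for every $i$,*
$$\mathrm{Def}_i(X_L)\cong\mathrm{Def}_{i-c}(Y_L),\qquad c=\tfrac12(\dim X-\dim Y+N)-\dim L .$$
*In particular, $\mathsf T_i(X_L)\iff\mathsf T_{i-c}(Y_L)$.*

No smoothness, reducedness or dimension condition is imposed on the sections. The first assertion already contains the theorem of [T1] quoted above.

Theorem A is a case of a nonlinear statement. Let $g':Y'\to P^\vee$ be a smooth projective variety with an HP dual $f':X'\to P$. Put
$$Z=X\times_PX',\qquad Z^\vee=Y\times_{P^\vee}Y'.$$
Their expected dimensions, which may be negative, are
$$n=\dim X+\dim X'-N+1,\qquad n^\vee=\dim Y+\dim Y'-N+1.$$
Put $c=(n-n^\vee)/2$. The graded statements use the following condition.

> **(S)** At least one of $f,g$ is small, and at least one of $f',g'$ is small.

The refined pull-back of the diagonal of $P$ is a class $[Z]^{\rm vir}\in CH_n(Z)$. Multiplication by it gives restriction maps $CH_*(X\times X')\to CH_*(Z)$ and $H_*(X\times X')\to H_*(Z)$. Denote their cokernels by $CH_*^{\rm var}(Z)$ and $H_*^{\rm var}(Z)$, and likewise for $Z^\vee$.

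For a product or fibre product $R$ of expected dimension $e$, put
$$\delta(R)=\sum_i\dim\mathrm{Def}_i(R)\,z^{e-2i}.$$
Finally, put $[N]=z^{1-N}+z^{3-N}+\dots+z^{N-1}$.

**Theorem B.** *The following hold over any field, with no transversality assumption.*

1. *There are isomorphisms $CH^{\rm var}_*(Z)\cong CH_*^{\rm var}(Z^\vee)$ and $H_*^{\rm var}(Z)\cong H_*^{\rm var}(Z^\vee)$, compatible with cycle classes and with the action of $G$. Under* (S) *they can be chosen to send $CH_i^{\rm var}$ to $CH^{\rm var}_{i-c}$ and $H^{\rm var}_m$ to $H^{\rm var}_{m-2c}$.*
2. *The identity*
$$\delta(Z)-\frac{\delta(X\times X')}{[N]}=\delta(Z^\vee)-\frac{\delta(Y\times Y')}{[N]}$$
*holds at $z=1$. Under* (S) *it holds in $\mathbb Q(z)$.*
3. *If $\mathsf T(X\times Y')$ holds, then $\bigoplus_i\mathrm{Def}_i(Z)\cong\bigoplus_i\mathrm{Def}_i(Z^\vee)$. If* (S) *also holds, then $\mathrm{Def}_i(Z)\cong\mathrm{Def}_{i-c}(Z^\vee)$ for every $i$.*

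Parts 1 and 2 assume no case of the Tate conjecture.

We use covariant Chow motives, with $M(\mathbb P^1)=\mathbf 1\oplus\mathbf 1(1)$. Let $\mathcal C$ be the class of direct summands of finite sums of Tate twists of $M(X\times Y')$.

**Theorem C.** *Assume* (S), *and suppose that $Z$ and $Z^\vee$ are smooth, of any dimensions. If $c\in\mathbb Z$, there are $C,C'\in\mathcal C$ with*
$$M(Z)\oplus C\cong M(Z^\vee)(c)\oplus C'.$$
*If $c\notin\mathbb Z$, both motives lie in $\mathcal C$.*

Section 6 extends Theorems A, B(3) and C to Brauer-twisted duals and to duals defined only over an open subset of $P^\vee$. We do not treat more general noncommutative duals. Section 7 gives applications. It also shows that removing either remaining hypothesis would settle a general open problem.

### 1.4. Method

We work with correspondences over $P^\vee$, modulo those that factor through $X\times P^\vee$. There, the kernel $\mathcal E$ gives a unitary but inhomogeneous isomorphism $Y\to\mathcal H$. The main new step is Theorem 4.3: positivity of an involution forces the middle-dimensional component of this isomorphism to be invertible by itself.

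Working modulo constant families is modelled on the Radon transform of Brylinski [Br]; see also Beilinson [Be]. Comparing $Z$ and $Z^\vee$ through an incidence divisor is the strategy of [JLX], whose Plücker formula is the model for Theorem B(2). The passage from kernels to correspondences follows [O1] and, over a base, [MSY].

## 2. Correspondences over a base

Let $S$ be a smooth variety. In this section $W,W',W''$ are smooth varieties with projective morphisms to $S$. We recall four standard facts.

**(F1) Chow correspondences** [CH; Fu, Ch. 8]. The groups $\mathrm{Corr}_S(W,W')=CH_*(W\times_SW')$ are the morphisms of a category, with composition
$$\gamma'\gamma=p_{13*}(p_{12}^*\gamma\cdot p_{23}^*\gamma').$$
Here the product is the refined intersection product in $W\times W'\times W''$. We give $CH_e(W\times_SW')$ the *degree* $\dim W+\dim W'-2e$. Degrees add under composition. Transposition $\gamma\mapsto\gamma^t$ preserves degrees and reverses composition.

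**(F2) Homology** [Lau; CH; AS, §1.1]. The same formula composes classes in $\ell$-adic Borel–Moore homology, viewed as cohomology with supports. The cycle class map respects composition.

Let $B$ be smooth and projective over $k$, with any morphism $B\to S$. Composition then makes
$$W\mapsto CH_*(B\times_SW),\qquad W\mapsto H_*(B\times_SW),\qquad W\mapsto\mathrm{Def}_*(B\times_SW)$$
additive functors on $\mathrm{Corr}_S$. The second takes values in $G$-modules, because cycle classes are $G$-invariant. If $e$ is the expected dimension of $B\times_SW$, place $CH_i$ and $\mathrm{Def}_i$ in degree $e-2i$, and $H_m$ in degree $e-m$. A correspondence of degree $j$ then raises degrees by $j$. None of this requires $B\times_SW$ to be smooth or of dimension $e$.

**(F3) Kernels.** A *kernel over $S$* is an object $\mathcal F\in D(W\times W')$ supported set-theoretically on $W\times_SW'$. Its support is proper over both factors, so it defines a functor $\Phi_{\mathcal F}:D(W)\to D(W')$. Such kernels are closed under convolution and cones. By Grothendieck duality, the right adjoint of $\Phi_{\mathcal F}$ has kernel
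$$\mathcal F^\dagger=R\mathcal Hom(\mathcal F,\mathcal O)\otimes\omega_W[\dim W],$$
with the two factors exchanged. By [To, Thm. 8.9], a dg functor determines its kernel, and exact triangles of dg functors correspond to exact triangles of kernels.

**(F4) Riemann–Roch** [Fu, Ch. 18]. The Grothendieck group of kernels over $S$ is $G_0(W\times_SW')$. Using the localized Chern character, put
$$v(\mathcal F)=\mathrm{ch}(\mathcal F)\,\mathrm{td}(W).$$
Then $v:G_0(W\times_SW')\to\mathrm{Corr}_S(W,W')$ is an isomorphism. For an integral subscheme $C$, the class $v(\mathcal O_C)$ equals $[C]$ plus terms of smaller dimension.

The map $v$ takes convolution to composition. Indeed, the localized Chern character is multiplicative and commutes with flat pull-back, and Riemann–Roch for $p_{13}$, which is proper on the relevant support, contributes the factor $\mathrm{td}(W')$.

We transport $\dagger$ to $\mathrm{Corr}_S$ by means of $v$.

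**Lemma 2.1.** *The operation $\dagger$ is $\mathbb Q$-linear, fixes identities and reverses composition. It preserves the subspaces of degree $\ge j$. If $\gamma\in\mathrm{Corr}_S(W,W)$ has degree $0$, then $\gamma^\dagger-\gamma^t$ has only components of positive degree.*

*Proof.* The first assertion follows from (F3) and the uniqueness of adjoints. By (F4), the filtration by degree corresponds to the filtration by dimension of support, which $\dagger$ preserves.

Let $C\subset W\times_SW$ be integral of dimension $d=\dim W$. The local ring of $W\times W$ at the generic point of $C$ is regular of dimension $d$. At that point $R\mathcal Hom(\mathcal O_C,\mathcal O)[d]$ is therefore a module of length one in degree $0$. So $[\mathcal O_C^\dagger]=[\mathcal O_{C^t}]$ modulo classes supported in dimension $<d$. This gives the last assertion. ∎

## 3. The duality as a unitary correspondence

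In Sections 3 and 4 we take $S=P^\vee$. For later use, we note that these two sections apply without change to any open subset $S\subset P^\vee$. In that case $\mathcal H$ is restricted to $S$, the smooth variety $Y$ is projective over $S$, and (1) is assumed with $S$ in place of $P^\vee$.

Put $\underline X=X\times S$. Let $I$ be the ideal of $\mathrm{Corr}_S$ spanned by the morphisms that factor through $\underline X$. It is graded, and it is stable under $t$ and $\dagger$. Put $\overline{\mathrm{Corr}}=\mathrm{Corr}_S/I$.

**Lemma 3.1.** *The correspondence $\alpha=v(\mathcal E):Y\to\mathcal H$ satisfies $\alpha^\dagger\alpha=1$ and $\alpha\alpha^\dagger=1$ in $\overline{\mathrm{Corr}}$.*

*Proof.* The first identity holds because $\Phi_{\mathcal E}$ is fully faithful.

Write (1) as $\langle\mathcal D_0,\dots,\mathcal D_\mu\rangle$. Let $\Pi_j$ be the right adjoint of the inclusion of $\mathcal D_j$, followed by that inclusion. Then $\Pi_0=\Phi_{\mathcal E}\Phi_{\mathcal E^\dagger}$.

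For $j\ge1$ we have $\Pi_j=\iota^*p_j\iota_*$, where $p_j$ is the analogous projector of $D(X\times S)$ onto $\mathcal A_j(j)\boxtimes D(S)$. By [K2], the kernel of $p_j$ is the exterior product of an object of $D(X\times X)$ with $\mathcal O_{\Delta_S}$. Thus $\iota^*$, $p_j$ and $\iota_*$ all have kernels over $S$, and the class $\pi_j$ of $\Pi_j$ lies in $I$.

The mutation $L_j=\mathrm{Cone}(\Pi_j\to\mathrm{id})$ maps $\langle\mathcal D_0,\dots,\mathcal D_j\rangle$ into $\langle\mathcal D_0,\dots,\mathcal D_{j-1}\rangle$. Hence $L_0L_1\cdots L_\mu=0$. Taking classes of kernels gives
$$(1-\alpha\alpha^\dagger)(1-\pi_1)\cdots(1-\pi_\mu)=0.$$
Reducing modulo $I$ gives $\alpha\alpha^\dagger=1$. ∎

## 4. The middle component is invertible

Call a finite-dimensional $\mathbb Q$-algebra $\Lambda$ with an anti-involution $t$ *positive* if $\sum_i x_i^tx_i=0$ implies that every $x_i=0$. We need four elementary properties of such an algebra.

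- **(P1)** If $x^tx$ is nilpotent, then $x=0$. Indeed, $y=x^tx$ is self-adjoint, so $y^{2m}=0$ implies $y^m=0$. Hence $y=0$, and so $x=0$.
- **(P2)** $\Lambda$ is semisimple. Apply (P1) to the elements of the radical.
- **(P3)** The quotient of $\Lambda$ by a $t$-stable ideal is positive. By (P2), the ideal has a unique complementary ideal. That complement is $t$-stable and maps isomorphically onto the quotient.
- **(P4)** The matrix algebra $M_2(\Lambda)$, with $(x_{ij})^t=(x_{ji}^t)$, is positive. This follows by looking at diagonal entries.

Call a graded $\mathbb Q$-algebra $A$ with a degree-preserving anti-involution *good* if $A^{<0}=0$ and $A^0$ is positive. By (P3), the quotient of a good algebra by a graded $t$-stable ideal is good.

**Lemma 4.1.** *If $w:W\to S'$ is small, then $\mathrm{Corr}_{S'}(W,W)$, with transposition, is good.*

*Proof.* Let $d=\dim W$, and let $S^\circ\subset S'$ be the open set over which $w$ is finite. By smallness, the part of $W\times_{S'}W$ over $S'\setminus S^\circ$ has dimension $<d$. The part over $S^\circ$ has dimension $\le d$. So there are no correspondences of negative degree, and the $d$-dimensional irreducible components form a basis in degree $0$. To compute in degree $0$ we may restrict to $S^\circ$, so we assume that $w$ is finite.

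Let $C,C'$ be two such components. The subvarieties $C\times W$ and $W\times C'^t$ of $W^3$ meet inside $W\times_{S'}W\times_{S'}W$, which has dimension $\le d$. They therefore meet properly, with positive multiplicities, and $p_{13}$ is finite on their intersection. Hence $C'^tC$ is an effective cycle whose support is the set-theoretic composite of the two relations.

This support meets the diagonal in a copy of $p_1(C\cap C')$. So it contains a component of the diagonal exactly when $C=C'$.

Let $\tau(\gamma)$ be the sum of the coefficients in $\gamma$ of the components of the diagonal. For $\gamma=\sum n_CC\neq0$ we obtain
$$\tau(\gamma^t\gamma)=\sum_Cn_C^2\,\tau(C^tC)>0.$$
This proves positivity. ∎

The morphism $\mathcal H\to S$ is usually far from small. The next lemma shows that, modulo $I$, it behaves as if it were.

**Lemma 4.2.** *If $f$ is small, then $\overline{\mathrm{Corr}}(\mathcal H,\mathcal H)$ is good.*

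*Proof.* Let $\mathcal Q\subset P\times S$ be the incidence variety. It is smooth over $P$ of constant relative dimension, so $\mathcal H=X\times_P\mathcal Q\to\mathcal Q$ is small. Push-forward along the closed embedding $\mathcal H\times_{\mathcal Q}\mathcal H\subset\mathcal H\times_S\mathcal H$ gives a homomorphism of graded algebras
$$\mathrm{Corr}_{\mathcal Q}(\mathcal H,\mathcal H)\longrightarrow\overline{\mathrm{Corr}}(\mathcal H,\mathcal H)$$
that commutes with transposition. By Lemma 4.1, it suffices to prove that this map is surjective.

Let $\Omega=\{(x,x')\in X\times X: f(x)\ne f(x')\}$. The complement of $\mathcal H\times_{\mathcal Q}\mathcal H$ in $\mathcal H\times_S\mathcal H$ is
$$F=\{(x,x',H)\in\Omega\times S:\ f(x)\in H,\ f(x')\in H\}.$$
The two linear conditions on $H$ are independent. So $F$ is open in a $\mathbb P^{N-3}$-subbundle of $\Omega\times P^\vee$; it is empty if $N=2$. By the projective bundle formula and localization, the pull-back
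$$CH^*(X\times X\times S)\to CH^*(F)$$
is surjective.

Let $\gamma\in\mathrm{Corr}_S(\mathcal H,\mathcal H)$. Choose
$$\zeta\in CH^*(X\times X\times S)=\mathrm{Corr}_S(\underline X,\underline X)$$
with $\zeta|_F=\gamma|_F$. Let $\Gamma$ be the graph of $\iota$. The element $\Gamma^t\zeta\,\Gamma$ lies in $I$. It is the refined intersection of $\zeta$ with the two divisors $\{f(x)\in H\}$ and $\{f(x')\in H\}$. Over $\Omega$ these divisors meet transversally in $F$, so $(\Gamma^t\zeta\,\Gamma)|_F=\zeta|_F$.

By localization, $\gamma-\Gamma^t\zeta\,\Gamma$ comes from $CH_*(\mathcal H\times_{\mathcal Q}\mathcal H)$. ∎

**Theorem 4.3.** *Suppose that $f$ or $g$ is small. Let $\alpha:Y\to\mathcal H$ be an isomorphism in $\overline{\mathrm{Corr}}$ with $\alpha^\dagger=\alpha^{-1}$. Then its component $\alpha_0$ of degree $0$ is an isomorphism in $\overline{\mathrm{Corr}}$, and its inverse has degree $0$.*

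*Proof.* Put $W=\mathcal H$ if $f$ is small, and $W=Y$ otherwise. By Lemma 4.2 or Lemma 4.1, the algebra $A=\overline{\mathrm{Corr}}(W,W)$ is good. Consider the algebra
$$\mathsf E=\bigoplus_{W_1,W_2\in\{Y,\mathcal H\}}\overline{\mathrm{Corr}}(W_1,W_2).$$
It is graded, with finitely many nonzero graded pieces.

*Step 1: the radical of $\mathsf E$.* Applying $\dagger$ to $\alpha^{-1}\alpha=1$ gives $(\alpha^{-1})^\dagger=\alpha$. So identifying $Y$ with $\mathcal H$ through $\alpha$ gives an isomorphism of ungraded algebras $\mathsf E\cong M_2(A)$, under which $\dagger$ becomes $(a_{ij})\mapsto(a_{ji}^\dagger)$.

Let $J\subset\mathsf E$ correspond to $M_2(A^{>0})$. This is a nilpotent ideal, and it is stable under $\dagger$. By Lemma 2.1 and (P4), $\dagger$ induces a positive involution on $\mathsf E/J=M_2(A^0)$. By (P2), $J$ is the Jacobson radical of $\mathsf E$.

In particular, for each $\lambda\in\mathbb Q^\times$, the ideal $J$ is stable under the automorphism of $\mathsf E$ that multiplies degree $j$ by $\lambda^j$. Hence $J$ is a graded ideal.

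*Step 2: positive degrees.* Let $x\in\mathsf E^{>0}$. By Lemma 2.1, $x^\dagger\in\mathsf E^{>0}$, so $x^\dagger x$ is nilpotent. Applying (P1) in $\mathsf E/J$ gives $x\in J$.

*Step 3: negative degrees.* By Step 2, the graded algebra $\mathsf E/J$ vanishes in positive degrees. Its part of negative degree is therefore a nilpotent ideal. That ideal is zero because $\mathsf E/J$ is semisimple.

Thus $\alpha-\alpha_0\in J$. Both $\alpha^{-1}\alpha_0$ and $\alpha_0\alpha^{-1}$ differ from the identity by a nilpotent element, so $\alpha_0$ is invertible. The inverse of a morphism of degree $0$ has degree $0$. ∎

## 5. Proofs of Theorems A, B and C

By Lemma 3.1 there are correspondences over $P^\vee$,
$$a:Y\to\mathcal H_X,\qquad b:\mathcal H_X\to Y,\qquad\text{with}\quad 1-ba\in I,\quad 1-ab\in I. \tag{2}$$
There are analogous correspondences over $P$ between $X'$ and $\mathcal H_{Y'}$, with $Y'\times P$ in the role of $\underline X$. Under (S), Theorem 4.3 allows us to choose all four of degree $0$, and we do so. The maps that they induce then preserve the gradings of (F2). The equality $n-2i=n^\vee-2j$ means $j=i-c$, which accounts for all the shifts in Theorem B.

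We compare both $Z$ and $Z^\vee$ with
$$Q=\{(x,y')\in X\times Y':\ f(x)\in g'(y')\}=\mathcal H_X\times_{P^\vee}Y'=X\times_P\mathcal H_{Y'}.$$
Both presentations give $Q$ the expected dimension $\dim X+\dim Y'-1$.

We give each comparison of $Z^\vee$ with $Q$, taking $S=P^\vee$. The comparison of $Z$ with $Q$ follows by exchanging $(X,Y,P)$ with $(Y',X',P^\vee)$.

### Proof of Theorem B(3) and Theorem A

The functor $W\mapsto\mathrm{Def}_*(Y'\times_SW)$ takes the value $\mathrm{Def}_*(Y'\times X)=0$ on $\underline X$. It therefore kills $I$. By (2), $\mathrm{Def}_*(Z^\vee)\cong\mathrm{Def}_*(Q)$. Symmetrically, $\mathrm{Def}_*(Z)\cong\mathrm{Def}_*(Q)$. This proves B(3).

For Theorem A, take $Y'=\mathbb P(L)$ and $X'=\mathbb P(L^\perp)$, as in Example 1.1. The embedding $g'$ is small, and $\mathsf T(X)$ implies $\mathsf T(X\times\mathbb P(L))$ by the projective bundle formula. Here $n=\dim X-\dim L$ and $n^\vee=\dim Y-N+\dim L$, which gives the stated value of $c$. ∎

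### Proof of Theorem B(1)

For an object $W$ of $\mathrm{Corr}_S$, consider
$$\rho_W:CH_*(Y'\times W)\to CH_*(Y'\times_SW),\qquad\xi\mapsto\xi\cdot[Y'\times_SW]^{\rm vir}.$$
Under the identification $CH_*(Y'\times W)=\mathrm{Corr}_S(Y'\times S,W)$, this is precomposition with the graph of $(\mathrm{id},g'):Y'\to Y'\times S$. By associativity of composition, $\rho_W$ is natural in $W$.

For $W=\underline X$, the map $\rho_W$ is pull-back along a section of $Y'\times X\times S\to Y'\times X$, so it is surjective. Hence the functor $W\mapsto\operatorname{coker}\rho_W$ kills $I$, and (2) gives
$$CH_*^{\rm var}(Z^\vee)=\operatorname{coker}\rho_Y\cong\operatorname{coker}\rho_{\mathcal H_X}.$$

We now describe the last group symmetrically. The incidence equation is a section of $\mathcal O(1,1)$ on $X\times Y'$ with zero scheme $Q$. Let $\varepsilon\in CH_*(Q)$ be its localized first Chern class. The same equation cuts out $Y'\times\mathcal H_X$ in $Y'\times X\times S$. Since refined Gysin maps commute [Fu, Thm. 6.4], we get $[Y'\times_S\mathcal H_X]^{\rm vir}=\varepsilon$.

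The ring $CH^*(Y'\times\mathcal H_X)$ is generated over $CH^*(Y'\times X)$ by the first Chern class of $\mathcal O_S(1)$. On $Q$, this line bundle is pulled back from $Y'$. Therefore
$$\operatorname{coker}\rho_{\mathcal H_X}=CH_*(Q)\big/\big(CH^*(X\times Y')\cdot\varepsilon\big).$$
This expression is symmetric in $X$ and $Y'$, so it is also isomorphic to $CH^{\rm var}_*(Z)$.

By (F2), every step applies equally in homology, compatibly with cycle classes and with $G$. ∎

The remaining proofs use a standard observation.

**Lemma 5.1.** *In an idempotent-complete additive category, let $\mathcal B$ be a class of objects closed under finite sums and direct summands. Suppose that $M$ and $M'$ become isomorphic modulo the morphisms that factor through $\mathcal B$. Then $M\oplus C\cong M'\oplus C'$ for some $C,C'\in\mathcal B$.*

*Proof.* Let $u:M\to M'$ and $w:M'\to M$ be mutually inverse in the quotient category. Write $1-wu=qp$ with $p:M\to C'$ and $C'\in\mathcal B$. Then $(u,p):M\to M'\oplus C'$ is split injective. Let $C$ be a complement to its image. Since $(u,p)$ is invertible in the quotient, $C$ is zero there. So $1_C$ factors through $\mathcal B$, and $C\in\mathcal B$. ∎

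### Proof of Theorem B(2)

Under (S), adjoin formal degree shifts and finite sums to $\mathrm{Corr}_S$, keep only the morphisms of degree $0$, and split idempotents. Without (S), keep all morphisms and put $z=1$ throughout. Let $\mathcal B$ consist of the summands of finite sums of shifts of $\underline X$.

The functors
$$F_1(W)=\mathrm{Def}_*(Y'\times_SW),\qquad F_2(W)=\mathrm{Def}_*(Y'\times W)$$
extend to this category. The second is the case $B=Y'\times S$ of (F2). Write $\dim_z$ for graded dimension and put
$$\chi=\dim_zF_1-\frac{\dim_zF_2}{[N]}.$$

We claim that $\chi$ vanishes on $\mathcal B$. If $h$ is the hyperplane class of $S=P^\vee$, then
$$\mathrm{Corr}_S(\underline X,\underline X)=\mathrm{Corr}_k(X,X)[h]/(h^N).$$
An idempotent matrix $p$ over this ring is conjugate to its constant term $p_0$, by the unit $p_0p+(1-p_0)(1-p)$. This unit has degree $0$ if $p$ does. So every $C\in\mathcal B$ is isomorphic to the image of an idempotent that does not involve $h$.

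Now $F_2(\underline X)=F_1(\underline X)\otimes CH_*(P^\vee)$, and $\mathrm{Corr}_k(X,X)$ acts on the first factor only. Hence $\dim_zF_2(C)=[N]\dim_zF_1(C)$, which proves the claim.

By (2) and Lemma 5.1, $\chi(Y)=\chi(\mathcal H_X)$. Since $\mathcal H_X$ is a $\mathbb P^{N-2}$-bundle over $X$, this says
$$\delta(Z^\vee)-\frac{\delta(Y\times Y')}{[N]}=\delta(Q)-\frac{[N-1]}{[N]}\,\delta(X\times Y').$$
The right side is symmetric in $X$ and $Y'$, so it also equals $\delta(Z)-\delta(X\times X')/[N]$. ∎

### Proof of Theorem C

For a projective scheme $R$, let $\Psi_R$ be the contravariant functor $B\mapsto CH_*(B\times R)$ on $\mathrm{Corr}_k$. A class $\gamma\in CH_*(B'\times B)$ acts by exterior product, refined pull-back along $\Delta_B$, and push-forward.

If $R=Y'\times_SW$, then $\Psi_R(B)=\mathrm{Corr}_S(B\times Y',W)$, and $\gamma$ acts by precomposition with $\gamma\times\Delta_{Y'}$. By associativity, a correspondence $W\to W'$ over $S$ therefore induces a natural transformation $\Psi_{Y'\times_SW}\to\Psi_{Y'\times_SW'}$.

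Apply this to (2) and to its analogue over $P$, and compose through $\Psi_Q$. We obtain
$$u:\Psi_Z\to\Psi_{Z^\vee},\qquad w:\Psi_{Z^\vee}\to\Psi_Z,$$
which respectively lower and raise the dimension of cycles by $c$. Both $1-wu$ and $1-uw$ are finite sums of composites of homogeneous transformations passing through $\Psi_{X\times Y'}$.

The schemes $Z$, $Z^\vee$ and $X\times Y'$ are smooth and projective. By Yoneda's lemma, homogeneous transformations between their functors $\Psi$ are exactly the morphisms between the corresponding Tate twists of their motives.

If $c\in\mathbb Z$, it follows that $M(Z)$ and $M(Z^\vee)(c)$ are isomorphic modulo morphisms that factor through $\mathcal C$, and Lemma 5.1 applies. If $c\notin\mathbb Z$, then $u=w=0$, so the identities of both motives factor through $\mathcal C$. ∎

## 6. Partial and twisted duals

**Proposition 6.1.** *Let $S\subset P^\vee$ be open, let $Y$ be a smooth variety projective over $S$, and let $\beta$ be the Brauer class of an Azumaya algebra on $Y$. Suppose that* (1) *holds over $S$ with $D(Y,\beta)$ in place of $D(Y)$, for a twisted kernel $\mathcal E$ over $S$. Then Theorem A holds whenever $\mathbb P(L)\subset S$, and Theorems B(3) and C hold whenever $g'(Y')\subset S$. The conclusions do not involve $\beta$.*

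*Proof.* Those proofs use only (2), and they do not need $S$ to be projective. By Theorem 4.3, it suffices to find $\alpha$ as in Lemma 3.1.

Choose a $\beta$-twisted vector bundle $\mathcal G$ on $Y$ of constant rank $e>0$. The class $\kappa=[\mathcal G\otimes\mathcal G^*]\in K_0(Y)$ is self-dual and equals $e^2$ plus a nilpotent element. The binomial series gives a self-dual class $\theta=\kappa^{-1/2}$. View $\theta$ as an endomorphism of $Y$ by tensor product. Then $\theta^\dagger=\theta$.

The kernel $\mathcal E\otimes\mathcal G$ is untwisted and represents $\Phi_{\mathcal E}(-\otimes\mathcal G)$. Put $\alpha=v(\mathcal E\otimes\mathcal G)\,\theta$. Full faithfulness of $\Phi_{\mathcal E}$ gives $\alpha^\dagger\alpha=\theta\kappa\theta=1$.

In $K$-theory, $\alpha\alpha^\dagger$ is the push-forward from $\mathcal H\times Y\times\mathcal H$ of
$$[p_{12}^*\mathcal E^\dagger\otimes p_{23}^*\mathcal E]\cdot\kappa\theta^2=[p_{12}^*\mathcal E^\dagger\otimes p_{23}^*\mathcal E].$$
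So $\alpha\alpha^\dagger$ is the class of $\Pi_0$. The rest of the proof of Lemma 3.1 is unchanged. ∎

## 7. Applications and limits

**Corollary 7.1.** *Assume $\mathsf T(X)$, suppose that $f$ or $g$ is small, and let $L\ne0$ be arbitrary.*

1. *$\mathsf T_i(X_L)$ holds for every $i$ outside the range $c<i<c+\dim Y_L$. If either section has dimension $\le1$, then $\mathsf T$ holds for the other.*
2. *If $f$ is finite, then $\mathsf T_j(Y_L)$ holds whenever $2j<\dim Y-N+\dim L$, with no condition on $g$.*

*Proof.* (1) For any projective $R$, the $G$-modules $H_0(R)$ and $H_{2\dim R}(R)$ are permutation modules. Their bases are, respectively, the geometric connected components and the top-dimensional geometric irreducible components. Their invariants are therefore algebraic, so $\mathsf T_j(R)$ holds for $j\le0$ and for $j\ge\dim R$. Now apply Theorem A.

(2) Put $d=\dim X$ and $r=\dim L$. By Theorem A it suffices to prove $\mathsf T_i(X_L)$ for $2i<d-r$. The smooth variety $X\setminus X_L$ is a union of $r$ affine open sets. By Artin vanishing and Poincaré duality, its compactly supported cohomology vanishes in degrees $\le d-r$. Hence $H_{2i}(X_L)\cong H_{2i}(X)$.

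Let $h$ be the hyperplane class on $X$, which is ample. By hard Lefschetz and $\mathsf T(X)$, every invariant class in $H_{2i}(X)$ has the form $h^{d-2i}\xi$ with $\xi$ algebraic. This is the push-forward of the algebraic class $h^{d-2i-r}\xi\cdot[X_L]^{\rm vir}$. ∎

**Determinantal varieties.** Let $V=U_1\otimes U_2$, with $d_j=\dim U_j$ and $0<s<d_1\le d_2$. In Example 1.1 take $B=\mathrm{Gr}(s,U_1)$ and $E=\mathcal S\otimes U_2$, where $\mathcal S$ is the tautological bundle. Then $X$ and $Y$ are the Springer resolutions of determinantal varieties considered in [T1].

Over the matrices of rank $s-j$, the fibres of $f$ have dimension $j(d_1-s)$. This locus, if nonempty, has codimension $j(d_1+d_2-2s+j)$ in $f(X)$. For $j\ge1$ that codimension exceeds $2j(d_1-s)$, so $f$ is small. Also $\mathsf T(X)$ holds, because $X$ is a projective bundle over a Grassmannian. Thus, over every field and for every $L\neq0$,
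$$\mathrm{Def}_i(X_L)\cong\mathrm{Def}_{i-sd_2+\dim L}(Y_L).$$
In particular, the Tate–Jannsen conjecture holds unconditionally for either section, however singular, as soon as the other has dimension $\le1$. In [T1, T2] this was obtained for smooth sections of the expected dimension over finite fields.

**Intersections of quadrics.** Let $\operatorname{char}k\neq2$, and let $X=\mathbb P^{2e-1}$ with its second Veronese embedding. Let $S$ be the set of quadrics of corank $\le1$, and let $Y\to S$ be the discriminant double cover, which is smooth. The hypothesis of Proposition 6.1 holds with $\beta$ the class of the even Clifford algebra [K3; ABB].

So for any linear system $\mathbb P(L)\subset S$, with base scheme $X_L$ and discriminant cover $Y_L$,
$$\mathsf T_i(X_L)\iff\mathsf T_{i-e+\dim L}(Y_L).$$
This holds for all $\ell$ and for arbitrarily singular discriminants. The corresponding result in [T1] treats all dimensions together, and assumes that $k$ is finite, $\ell\ne2$, and the discriminant is smooth.

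**Corollary 7.2 (cases of Orlov's conjecture).** *In Theorem C, suppose that $M(X)$ and $M(Y')$ are sums of Tate motives, that $n=n^\vee$, and that $Z$ and $Z^\vee$ have the same Betti numbers. Then $M(Z)\cong M(Z^\vee)$.*

*Proof.* The motives $C$ and $C'$ are sums of Tate motives with the same Betti numbers, so they are isomorphic. Each $\mathbf 1(j)$ has local endomorphism ring $\mathbb Q$, so it can be cancelled from a direct sum. ∎

For example, the complex spinor tenfold in $\mathbb P^{15}$ is HP dual to the spinor tenfold in the dual space [K4]. Manivel [Ma] studied the dual Calabi–Yau fivefolds obtained by intersecting two general translates on each side. They are derived equivalent and deformation equivalent, but not birational. By Corollary 7.2, their Chow motives are isomorphic.

**The two remaining hypotheses.** Let $B$ and $B'$ be derived equivalent smooth projective varieties. Map $X=B$ to a rational point $x\in P$, and take the one-term Lefschetz decomposition. Then $\mathcal H=B\times x^\perp$, so $Y=B'\times x^\perp$ satisfies (1).

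- Take $\dim L=2$ with $\mathbb P(L)\not\subset x^\perp$. Then $X_L=\emptyset$ and $Y_L=B'$. So Theorem A without the hypothesis $\mathsf T(X)$ would imply the Tate conjecture for every smooth projective variety. Parts 1 and 2 of Theorem B are the unconditional substitutes.
- Take $\mathbb P(L)$ to be a rational point of $x^\perp$. Then $X_L=B$, $Y_L=B'$ and $c=0$. Both virtual classes vanish, because the excess bundles are trivial of rank one. So the graded form of Theorem B(1) without (S) would imply that all Betti numbers are derived invariants. That is an open consequence of Orlov's conjecture.
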